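\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Fact}[theorem]{Fact}
\newtheorem{Claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[2]{\{#1 \,|\, #2\}}
\newcommand{\seq}[2]{\langle #1 \,|\, #2\rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\sub}{\subseteq}
\newcommand{\mf}{\mathfrak}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
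\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TP}{{\sf TP}}
\newcommand{\SR}{{\sf SR}}
\newcommand{\AP}{{\sf AP}}
\newcommand{\DSS}{{\sf DSS}}
\newcommand{\wKH}{{\sf wKH}}
\newcommand{\KH}{{\sf KH}}
\newcommand{\GMP}{{\sf GMP}}
\newcommand{\CH}{{\sf CH}}
\newcommand{\ZFC}{{\sf ZFC}}

\begin{document}

\title[Cardinal invariants restricted by compactness]{Which cardinal invariants are restricted by compactness at $\omega_2$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the tree property $\TP(\omega_2)$, stationary reflection $\SR(\omega_2)$ or the negation of the weak Kurepa Hypothesis $\neg\wKH(\omega_1)$ implies an inequality between cardinal invariants which large cardinals alone do not imply. We work with Zapletal's tame invariants and prove the following.

(i) There is a tame invariant $\mf k$ such that each of these principles implies $\cof(\cN)=\mf k$, while $\omega_1=\mf k<\non(\cN)=2^\omega=\omega_2$ can be forced over every model of $\ZFC$.

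(ii) Under large cardinal assumptions, no such upper bound exists for $\add(\cN)$, $\cov(\cN)$, $\add(\cM)$, $\cov(\cM)$, $\mf b$, $\mf d$, $\cof(\cM)$ or $2^\omega$. If a tame invariant can be forced below some of these, then this can be done together with all three principles and the guessing model principle.

(iii) There are two Borel invariants which are equal under each of the three principles, but which can be separated over every model of $\ZFC$, with $2^\omega=\omega_2$.

Items (i) and (ii) decide, for nine of the ten invariants in Cicho\'n's diagram, whether compactness gives them a new tame upper bound.
\end{abstract}

\maketitle

\section{Introduction}

Do compactness principles at $\kappa^{++}$ restrict the cardinal invariants at $\kappa$? This question motivates the article \cite{HS} of Honzik and Stejskalov\'a. They show, for inaccessible $\kappa$ and for $\kappa=\omega$, that several patterns of invariants are compatible with compactness. For instance, $\omega_1=\mf t\le\mf u<2^\omega$ is consistent with $\TP(\omega_2)$, $\SR(\omega_2)$ and $\neg\wKH(\omega_1)$. Earlier results point the same way, beginning with the theorem of Baumgartner and Laver \cite{BL} that the tree property can be obtained by iterating Sacks forcing. According to Honzik's survey \cite{Ho}, the only known effect of the tree properties at $\omega_2$ on cardinal invariants is $2^\omega>\omega_1$.

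In this article we take $\kappa=\omega$ and consider all \emph{tame} invariants at once (Definition \ref{def:tame}). This class contains the invariants in Cicho\'n's diagram, $\mf t$, $\mf u$, $\mf a$, and most others in use. Let us say that a principle \emph{restricts} the invariants if it implies an inequality $\mf y\le\mf x$ between tame invariants whose negation can be obtained by a small forcing over every model of $\ZFC$. The last requirement excludes examples which depend on coding over $L$, and it ensures that the inequality does not follow from large cardinals.

We show that restrictions exist, and we locate them in Cicho\'n's diagram. In Theorem \ref{th:null} we find a tame invariant $\mf k$ such that each of $\TP(\omega_2)$, $\SR(\omega_2)$ and $\neg\wKH(\omega_1)$ implies
\[
\non(\cN)\le\cof(\cN)=\mf k,
\]
although $\mf k<\non(\cN)$ can always be forced. In Theorem \ref{th:free} we show that compactness gives no new tame upper bound for any of
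\begin{equation}\label{eq:list}
\add(\cN),\ \cov(\cN),\ \add(\cM),\ \cov(\cM),\ \mf b,\ \mf d,\ \cof(\cM),\ 2^\omega .
\end{equation}
This applies to every forceable inequality $\mf x<\mf y$ with $\mf x$ tame and $\mf y$ from (\ref{eq:list}), whatever forcing was used to obtain it. In Theorem \ref{th:borel} and Corollary \ref{cor:borel} we obtain a restriction in which both invariants are Borel. The larger one is the number of sets of finite box dimension needed to cover a certain compact metric space.

The closest earlier result is Zapletal's theorem \cite{Z1} that most invariants in (\ref{eq:list}) are increased optimally by an iteration of a definable forcing. Theorem \ref{th:free} rests on his analysis. We add an approximation lemma for such iterations and a treatment of $\cof(\cM)$. The two restrictions come from forcings which add a set of generic reals so rigidly that a small invariant can certify that there are no others. If these reals carry a square sequence, then the inequality itself implies $\square_{\omega_1}$. The use of separated scales comes from Goldstern and Shelah \cite{GS} and Kellner \cite{Ke}. The coding of infinitary sentences by Borel relations comes from Shelah \cite{Sh}.

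Section \ref{sec:prelim} contains definitions and expresses $\square_{\omega_1}$ by an infinitary sentence. Section \ref{sec:review} reviews iterations of definable forcings. Section \ref{sec:main} deals with Cicho\'n's diagram, Section \ref{sec:borel} with Borel invariants, and Section \ref{sec:open} lists open questions.

\begin{remark}
The smaller invariant in each of our restrictions is designed for the purpose. We do not obtain a new inequality between two classical invariants. We also leave open the case of $\non(\cM)$ and the case of uncountable $\kappa$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Cardinal invariants}

\begin{definition}[\cite{Z1}]\label{def:tame}
An invariant is \emph{tame} if it is defined as the least size of a set $A$ of reals such that
$\phi(A)$ and $\forall y\,\exists a\in A\ \theta(y,a)$.
Here the quantifiers of $\phi$ range over $A$ and $\omega$, and $\theta$ is a projective formula which does not mention $A$. The invariant is \emph{Borel} if $\phi$ is trivial and $\theta$ is Borel.
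\end{definition}

``Almost all'' means all but finitely many. A \emph{slalom of width $h$} is a function $\sigma:\omega\to[\omega]^{<\omega}$ with $|\sigma(n)|\le h(n)$. It \emph{localizes} $y\in\omega^\omega$ on $E\sub\omega$ if $y(n)\in\sigma(n)$ for almost all $n\in E$; we omit $E$ if $E=\omega$. We say that $y$ \emph{avoids} $\sigma$ if $y(n)\notin\sigma(n)$ for almost all $n$.

\begin{Fact}[{\cite[Chapter 2]{BJ}}]\label{f:slalom}
\begin{enumerate}[(i)]
\item $\cof(\cN)$ is the least number of slaloms of width $2^n$ needed to localize all elements of $\omega^\omega$.
\item Fewer than $\non(\cM)$ slaloms of width $n$ are avoided by a single function.
\item $\cof(\cM)=\max\{\mf d,\non(\cM)\}$ and $\add(\cM)=\min\{\mf b,\cov(\cM)\}$.
\end{enumerate}
\end{Fact}

An \emph{interval tree} is a tree order $\le_T$ on $\omega$ with root $0$ in which the children of each node $s$ form an interval $\ch(s)=[N_s,N_{s+1})$ with at least two elements, where $N_0=1$. We specify such a tree by defining $|\ch(s)|$ recursively. All nodes whose level is at most that of $s$ are smaller than $N_s$. We write $K$ for the compact space of infinite branches, viewed as subsets of $\omega$, and put $[S]=\set{x\in K}{x\sub S}$ for $S\sub\omega$. For $x\in K$, let $x(s)$ be the child of $s$ in $x$ if $s\in x$, and let $x(s)=0$ otherwise.

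\subsection{Compactness principles}

$\TP(\omega_2)$ says that there are no $\omega_2$-Aronszajn trees. $\SR(\omega_2)$ says that each stationary set of ordinals of countable cofinality in $\omega_2$ reflects. $\neg\wKH(\omega_1)$ says that trees of height and size $\omega_1$ have at most $\omega_1$ cofinal branches. See \cite{HS} for the related principles $\neg\AP(\omega_2)$ and $\DSS(\omega_2)$. Let $\KH$ assert that there is a Kurepa tree. It is well known that each of these five principles contradicts $\square_{\omega_1}+\KH$, and that $\CH+\square_{\omega_1}+\KH$ can be obtained over any model by a small forcing (one smaller than every inaccessible cardinal).

A model $X\prec H(\theta)$ is \emph{guessing} if, whenever $d\sub x\in X$ and $d\cap a\in X$ for all countable $a\in X$, there is $e\in X$ with $e\cap X=d\cap X$. The principle $\GMP$ says that for every regular $\theta\ge\omega_2$ there are stationarily many guessing models of size $\omega_1$. It implies $\TP(\omega_2)$, $\neg\wKH(\omega_1)$ and $\neg\AP(\omega_2)$; see \cite{VW,CK}. A forcing has the \emph{approximation property} if it adds no new set of ordinals whose intersections with countable ground model sets all lie in the ground model.

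\subsection{Square and infinitary sentences}

Let $\psi$ be a sentence of $L_{\omega_1\omega}$. Add Skolem functions and predicates for its subformulas. This does not change the sizes of its models, and it lets us assume that $\psi$ is a countable conjunction of universal closures of quantifier-free formulas. Let $\seq{\chi_i}{i<\omega}$ list the atomic formulas $\chi(v_0,\dots,v_{m-1})$, $m\ge1$.

A \emph{diagram} on a nonempty set $X$ assigns a truth value to every expression $\chi_i(\bar x)$ with $\bar x$ from $X$. It is \emph{good} if these are the truth values in some model of $\psi$ whose universe includes $X$. A good diagram determines the substructure generated by $X$, and a structure satisfies $\psi$ iff its finitely generated substructures do. Hence the good diagrams on a given finite set form a Borel set, and a diagram is good if all its restrictions to finite sets are good.

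\begin{lemma}\label{lm:square}
There is a sentence $\psi_0$ of $L_{\omega_1\omega}$ which has no models of size $>\omega_2$, and which has a model of size $\omega_2$ iff $\square_{\omega_1}+\KH$ holds.
\end{lemma}

\begin{proof}
The sentence describes a linear order $L$, a set $P\sub L$, sets $C_a\sub L$ and $E_a\sub P$ for $a\in L$, and natural numbers $w(b,a)$ for $b\le a$. It asserts the following, with countability and injections witnessed by further function symbols.
\begin{enumerate}[(a)]
\item Proper initial segments of $P$ and of each $C_a$ are countable.
\item For all $a,a'$ there are $b_0<\dots<b_n$ such that $C_a$ and $C_{a'}$ agree below $b_0$, and each of the intervals $(b_0,b_1),\dots,(b_n,\infty)$ is disjoint from $C_a$ or from $C_{a'}$.
\item For $b<a$ there is a least $c\in(b,a]$ with $w(c,a)<w(b,a)$, and $b\in C_c$.
\item Each $C_a$ injects into $P$. The sets $E_a$ are pairwise distinct and have only countably many traces below each element of $P$.
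\end{enumerate}

Suppose $\seq{C_\alpha}{\alpha<\omega_2}$ is a square sequence, with $C_{\alpha+1}=\{\alpha\}$. Let $L=\omega_2$, and let $w(\beta,\alpha)$ be the number of steps in the minimal walk $\alpha_0=\alpha$, $\alpha_{i+1}=\min(C_{\alpha_i}\setminus\beta)$ from $\alpha$ to $\beta$ (see \cite{To}). Then (c) holds with $c$ the last point of the walk before $\beta$, because the walk to any point of $(\beta,c)$ passes through $c$. In (b), let $b_0$ be the largest $\beta$ with $\sup(C_a\cap\beta)=\sup(C_{a'}\cap\beta)=\beta$. Above it the two sets alternate only finitely often. A Kurepa tree gives (d) with $P=\omega_1$.

Conversely, consider a model of size $\ge\omega_2$. By (a), $|C_a|\le\omega_1$. By (c) and induction on $n$, the sets $\set{b\le a}{w(b,a)=n}$ have size $\le\omega_1$. So $|L|=\omega_2$, and $L$ is the union of a continuous strictly increasing chain $\seq{L_\alpha}{\alpha<\omega_2}$ of initial segments. Say that $a$ \emph{fits} a limit ordinal $\alpha$ if $C_a\cap L_\alpha$ is cofinal in $L_\alpha$. If $a$ and $a'$ both fit $\alpha$, then $b_0\notin L_\alpha$ in (b), so $C_a\cap L_\alpha=C_{a'}\cap L_\alpha$.

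If $\cf(\alpha)=\omega_1$, then some element fits $\alpha$. To see this, fix $a\notin L_\alpha$ and the least $n$ for which $\set{b\in L_\alpha}{w(b,a)=n}$ is cofinal in $L_\alpha$. For all sufficiently large $b$ in this set, the element $c$ in (c) is the least $c\le a$ outside $L_\alpha$ with $w(c,a)<n$. This $c$ fits $\alpha$.

Put $D_\alpha=\set{\beta<\alpha}{a\text{ fits }\beta}$ if some $a$ fits $\alpha$, and $D_\alpha=\emptyset$ otherwise. Then $D_\alpha$ is closed in $\alpha$, has order type $\le\omega_1$ by (a), and is unbounded if $\cf(\alpha)=\omega_1$. Moreover $D_\beta=D_\alpha\cap\beta$ for $\beta\in D_\alpha$. Replacing each bounded $D_\alpha$ by a cofinal $\omega$-sequence gives a square sequence. Finally, some $C_a$ is uncountable, so $P$ has cofinality $\omega_1$ and (d) gives a Kurepa tree.
\end{proof}

\section{A review of iterations of definable forcings}\label{sec:review}

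In this section and in Section \ref{sec:free} we assume that there is a proper class of measurable Woodin cardinals.

\begin{Fact}[Woodin; see \cite{La,Z1}]\label{f:abs}
\begin{enumerate}[(i)]
\item Projective statements about reals and universally Baire sets are absolute to generic extensions.
\item Let $V_\nu$ be sufficiently elementary in $V$, let $\bar N$ be the transitive collapse of a countable $N\prec V_\nu$, and let $g$ be set-generic over $\bar N$. Then projective statements are absolute between $\bar N[g]$ and $V$.
\item A $\Sigma^2_1$ sentence which holds in some generic extension holds in every generic extension satisfying $\CH$.
\end{enumerate}
\end{Fact}

Let $I$ be a $\sigma$-ideal on a Polish space, generated by Borel sets. We write $P_I$ for the forcing with $I$-positive Borel sets, and $\cov^*(I)$ for the least number of sets from $I$ which cover some positive Borel set.

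\begin{definition}
$I$ is \emph{suitable} if the set of Borel codes for its members is projective and the following hold in every generic extension: $P_I$ is proper, and every universally Baire set either belongs to $I$ or has a positive Borel subset.
\end{definition}

The ideals associated with Sacks, Miller, Laver, Cohen and random forcing are suitable, and their numbers $\cov^*$ are $2^\omega$, $\mf d$, $\mf b$, $\cov(\cM)$ and $\cov(\cN)$; see \cite{Z1,Z2}. The ideal generated by the Borel sets which the amoeba generic real is forced to miss is also suitable. Indeed, as for Cohen and random forcing, a universally Baire set agrees with a Borel set on the reals generic over an appropriate countable model. For this ideal $\cov^*\ge\add(\cN)$, since Martin's Axiom for amoeba forcing holds for fewer than $\add(\cN)$ dense sets \cite{JR}.

A \emph{suitable iteration} is a countable support iteration of forcings $P_{I_\beta}$, $\beta<\lambda$, where the $I_\beta$ come from a finite list of suitable ideals. Let $\dot r_\beta$ denote the generic reals. For a countable sequence $\vec I=\seq{I_\beta}{\beta<\gamma}$, a nonempty Borel set $B$ of $\gamma$-sequences of reals is \emph{$\vec I$-perfect} if its initial segments satisfy three conditions: those of any fixed length form a Borel set; each one of length $\beta<\gamma$ has an $I_\beta$-positive set of one-step continuations; and they are closed under increasing unions.

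The next fact is due to Zapletal. See \cite[Lemma 1.2.1, the proof of Lemma 2.2.1, Section 3 and the remark after Theorem 0.4]{Z1} and \cite[Chapter 5]{Z2}. The function in (i) is a winning strategy in a game of length $\gamma$.

\begin{Fact}\label{f:iter}
\begin{enumerate}[(i)]
\item Suppose a projective set $D$ of $\gamma$-sequences has no $\vec I$-perfect subset. Then there is a universally Baire function $g$ assigning to each sequence of length $\beta<\gamma$ a code for a Borel set in $I_\beta$, such that every $\vec r\in D$ satisfies $r_\beta\in g(\vec r\rest\beta)$ for some $\beta$.
\item Let $\P$ be a suitable iteration of length $\lambda$, let $M\prec H(\theta)$ be countable with $\P\in M$ and $\theta$ large, and let $\vec I=\seq{I_\beta}{\beta\in M\cap\lambda}$. The sequences of reals given by $M$-generic filters form a Borel set, and the filter is a Borel function of the sequence. For every $p\in\P\cap M$ there is an $\vec I$-perfect set of such sequences whose filters contain $p$.
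\item For every $\vec I$-perfect set $B$ of such sequences there is $p_B\in\P$ which forces that $\seq{\dot r_\beta}{\beta\in M\cap\lambda}$ lies in $B$ and that its filter is $\dot G\cap M$.
\end{enumerate}
\end{Fact}

\begin{remark}\label{rm:converse}
If some condition forces $\seq{\dot r_\beta}{\beta\in M\cap\lambda}$ into a Borel set $D$, then $D$ has an $\vec I$-perfect subset. Otherwise the function $g$ from (i) keeps its properties in the extension, and some $r_\beta$ lies in a set from $I_\beta$ coded before stage $\beta$.
\end{remark}

For $\cof(\cM)$ we need one more family of ideals.

\begin{lemma}\label{lm:fat}
To every increasing $F\in\omega^\omega$ with $F(n)\ge2^n$ one can assign, by a uniform definition, a suitable ideal $I_F$ such that $P_{I_F}$ makes the ground model reals meager. If $\mf d\le\kappa<\non(\cM)$, then $\kappa<\cov^*(I_F)$ for some $F$.
\end{lemma}

\begin{proof}
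Write $F^k$ for the $k$-th iterate of $F$, and use the interval tree with $|\ch(s)|=F^{s+1}(N_s)$. Call $S\sub\omega$ \emph{slim} if there is $k$ such that $|S\cap\ch(s)|\le F^k(N_s)$ for almost all $s$. Let $I_F$ be generated by the sets $\set{x\in K}{x\cap S\text{ is infinite}}$ with $S$ slim. If $x$ is generic, then the range of every ground model element of $\prod_s\ch(s)$ meets $x$ finitely. So these elements form a meager set.

Call a pruned subtree $p$ \emph{fat} if for all $x\in[p]$ and all $k$ we have $|p\cap\ch(s)|\ge F^k(N_s)$ for almost all $s\in x$. Suppose that
\begin{equation}\label{eq:avoid}
\text{any $\kappa$ slaloms of width $n$ are avoided by a single $y<F$.}
\end{equation}
Then $[p]$ is not covered by $\kappa$ generators of $I_F$. For at each $s\in p$ with $|p\cap\ch(s)|\ge F(N_s)$, let $n_s$ be the largest $n$ with $F(n)\le|p\cap\ch(s)|$. The numbers $n_s\in[N_s,N_{s+1})$ are distinct. A slim $S$ gives a slalom which lists at $n_s$ the positions of the members of $S$ in $p\cap\ch(s)$, provided there are at most $n_s$ of them. If $y<F$ avoids these slaloms, then a branch of $p$ which takes the $y(n_s)$-th child at each such $s$ meets each $S$ finitely.

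Statement (\ref{eq:avoid}) always holds for $\kappa=\omega$, so fat trees are positive. If $\mf d\le\kappa<\non(\cM)$, it holds for some $F$. Otherwise, collecting counterexamples along a pointwise dominating family contradicts Fact \ref{f:slalom}(ii).

Now let $X\sub K$ be universally Baire and consider the following game, which is determined. At a node $s$, Eve names a number $k$, not smaller than her previous ones. Adam removes at most $F^k(N_s)$ children of $s$, and none if $k=0$. Eve then moves to a remaining child. She wins if her numbers tend to infinity and she produces a branch in $X$. A winning strategy for Eve yields a fat $p$ with $[p]\sub X$. Given a winning strategy for Adam, let $S_k$ be the set of nodes it can remove while Eve's numbers are $\le k$. At most $(s+2)^k$ such plays lead to $s$, so $S_k$ is slim. If some $x\in X$ met every $S_k$ finitely, Eve could win by following $x$ and raising her numbers slowly. Hence $X\in I_F$.

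In particular $P_{I_F}$ is equivalent to forcing with fat trees. This is a $\liminf$ tree forcing, and it is proper by the usual fusion argument (see \cite[Section 7.3]{BJ} and \cite[Chapter 4]{Z2}).
\end{proof}

\section{Compactness and Cicho\'n's diagram}\label{sec:main}

\subsection{Invariants which receive no new upper bound}\label{sec:free}

\begin{theorem}\label{th:free}
Suppose there are a supercompact cardinal and a proper class of measurable Woodin cardinals. Let $\mf x_1,\dots,\mf x_m$ be tame, and let $\mf y$ be the minimum of some invariants from (\ref{eq:list}). If $\mf x_1,\dots,\mf x_m<\mf y$ holds in some generic extension, then there is a generic extension which satisfies:
\begin{enumerate}[(i)]
\item $\mf x_1,\dots,\mf x_m\le\omega_1$ and $\mf y=2^\omega=\omega_2$;
\item $\GMP$ and $\SR(\omega_2)$, and hence $\TP(\omega_2)$, $\neg\wKH(\omega_1)$ and $\neg\AP(\omega_2)$.
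\end{enumerate}
\end{theorem}

The compactness principles will come from the following lemma.

\begin{lemma}\label{lm:approx}
A suitable iteration which starts with Sacks forcing has the approximation property.
\end{lemma}

\begin{proof}
Sacks forcing has this property. Given a name for a new set, fusion produces a condition and a countable $a\in V$ such that the trace of the set on $a$ computes the generic real. So let $V_1$ be the Sacks extension, and work in $V_1$ with the rest $\P$ of the iteration. Suppose for contradiction that $p$ forces that $\dot b$ is a subset of an ordinal $\rho$, that $\dot b\notin V_1$, and that $\dot b\cap a\in V$ for all countable $a\in V$.

Take $\theta$ large and a countable $N$ as in Fact \ref{f:abs}(ii) which contains $H(\theta)$, $\P$, $p$, $\rho$ and $\dot b$. As Sacks forcing is proper, we may assume that $a=N\cap\rho$ lies in $V$. Let $M=N\cap H(\theta)$. For $v\sub a$, let $D_v$ be the Borel set of $M$-generic sequences whose filter contains $p$ and interprets $\dot b\cap a$ as $v$. Call $v$ \emph{possible} if $D_v$ has an $\vec I$-perfect subset. By Fact \ref{f:iter}(iii), every possible $v$ lies in $V$. Some $M$-generic condition below $p$ decides $\dot b\cap a$, so a possible $v$ exists by Remark \ref{rm:converse}.

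Pass to the transitive collapses $\bar M\in\bar N$, and identify $a$ with its collapse. Being possible is a projective property of $v$ and a code for $\bar M$. By Fact \ref{f:abs}(ii) there is therefore a $\mathrm{Coll}(\omega,\bar M)$-name $\dot v\in\bar N$ such that $\dot v^g$ is possible for every $\bar N$-generic $g$.

No possible $v$ lies in $\bar N$. For it would then lie in $\bar M$, although it is the generic value of a name for a set outside $\bar M$. Take a perfect set of pairwise mutually generic filters $g$. The sets $\dot v^g$ are then distinct and depend continuously on $g$. So $V_1$ contains a perfect set of subsets of $a$, all of which belong to $V$. This contradicts a theorem of Groszek and Slaman \cite{GSl}: if $V_1$ has a real outside $V$, and every countable set of reals of $V$ in $V_1$ is covered by a countable set of $V$, then every perfect set in $V_1$ has an element outside $V$.
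\end{proof}

\begin{proof}[Proof of Theorem \ref{th:free}]
Work first in an extension where $\kappa=\max_i\mf x_i<\mf y$. By Fact \ref{f:slalom}(iii) and Section \ref{sec:review}, there is a finite list of suitable ideals with $\cov^*>\kappa$ whose forcings, iterated cofinally often, increase $\mf y$. For $\cof(\cM)$ we use Miller forcing if $\kappa<\mf d$, and some $I_F$ otherwise. We include the ideal of countable sets in the list.

The argument for (i) is Zapletal's. Let $A_i$ be a witness of size $\le\kappa$ for $\mf x_i$, defined by $\phi_i$ and $\theta_i$. Then:
\begin{itemize}
\item[$(\dagger)$] For every countable sequence $\vec I$ from the list, every $\vec I$-perfect $B$ and every Borel $f:B\to\omega^\omega$, there are $a\in A_i$ and an $\vec I$-perfect $C\sub B$ such that $\theta_i(f(\vec r),a)$ for all $\vec r\in C$.
\end{itemize}
Otherwise Fact \ref{f:iter}(i) gives a function $g_a$ for each set $\set{\vec r\in B}{\theta_i(f(\vec r),a)}$, $a\in A_i$. Since $|A_i|<\cov^*(I_\beta)$, we can recursively build $\vec r\in B$ with $r_\beta\notin g_a(\vec r\rest\beta)$ for all $\beta$ and $a$. Then $f(\vec r)$ shows that $A_i$ is not a witness.

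The existence of $F$ (if one is used) and of sets $A_i$ satisfying $\phi_i$ and $(\dagger)$ is a $\Sigma^2_1$ statement. Return to $V$ and force $\CH$ by a small forcing. By Fact \ref{f:abs}(iii) we obtain such objects, with $|A_i|\le\omega_1$. Let $\lambda$ be supercompact, and let $\P$ be the suitable iteration of length $\lambda$ which cycles through the list, with Sacks forcing at stage $0$ and at all limit stages. It is proper and $\lambda$-cc, and it forces $\mf y=2^\omega=\omega_2=\lambda$.

Given a condition $p$ and a name $\dot y$ for a real, take $M$ and $B$ as in Fact \ref{f:iter}(ii), and apply $(\dagger)$ to the function which evaluates $\dot y$. The resulting condition $p_C$ forces $p\in\dot G$ and $\theta_i(\dot y,a)$. So $A_i$ remains a witness, and (i) holds.

For (ii), let $G$ be $\P$-generic and $\theta\ge\lambda$ regular. Take a sufficiently closed supercompactness embedding $j:V\to V^*$ and lift it to $j:V[G]\to V^*[G][H]$. The filter $H$ is generic for a suitable iteration starting with Sacks forcing, so this extension is proper and has the approximation property. In $V^*[G][H]$, the model $j''H(\theta)^{V[G]}$ has size $\omega_1$ and collapses to $H(\theta)^{V^*[G]}$. It is therefore guessing. It belongs to $j(C)$ for every relevant club $C\in V[G]$, so $\GMP$ follows by elementarity. A stationary $S\sub\lambda$ consisting of ordinals of countable cofinality stays stationary by properness, and $S=j(S)\cap\lambda$. This gives $\SR(\omega_2)$.
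\end{proof}

\subsection{A new upper bound for $\non(\cN)$ and $\cof(\cN)$}\label{sec:null}

From now on we work in $\ZFC$. In this subsection we use the following interval tree. Let
\[
L_s=\prod_{s'<s}|\ch(s')|,\qquad g(s)=2N_s^{\,sL_s}.
\]
Let $W_s$ be a set of size $2^{s+1}g(s)^s$, and identify $\ch(s)$ with the family of subsets of $W_s$ of size $g(s)^s$. A set $C\sub\ch(s)$ is \emph{$k$-large} if each subset of $W_s$ of size $\le g(s)^k$ is included in a member of $C$. This is a version of the covering norm in \cite[Section 7.3]{BJ}. The set $\ch(s)$ is $s$-large, and a $0$-large set has at least two elements. Moreover,
\begin{equation}\label{eq:big}
\text{if a $(k+1)$-large set is split into $g(s)$ pieces, then one is $k$-large.}
\end{equation}
For otherwise we could take the union of one counterexample for each piece.

A \emph{coded tree} is a tree $\cT$ of height $\omega_1$ with countable levels $\cT_\xi$, each carrying a good diagram for $\psi_0$. We require that for every finite tuple of nodes from one level, the atomic type of its projection to level $\xi$ changes only finitely often as $\xi$ grows. The type along a finite tuple of cofinal branches is then eventually constant, since infinitely many changes would occur below some countable level. These limit types form a good diagram on the set of all cofinal branches. By Lemma \ref{lm:square}, a coded tree with more than $\omega_1$ cofinal branches yields $\square_{\omega_1}+\KH$.

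A \emph{table} is a function $\tau:\omega\times\omega\to[\omega]^{<\omega}$ with $\sup_u|\tau(n,u)|\le2^{o(n)}$. Write $\tau\sub^*\tau'$ if for almost all $n$ we have $\tau(n,u)\sub\tau'(n,u)$ for all $u$. Countably many tables have a common upper bound, and so do countably many slaloms of width $2^{o(n)}$.

\begin{definition}\label{def:system}
A \emph{frame} consists of a coded tree $\cT$, a $\sub^*$-increasing sequence of tables $\tau_\xi$, functions $c_\xi:\omega\to\cT_\xi$, and continuous maps $\pi_\xi:K\to\omega^\omega$, for $\xi<\omega_1$. For $t\in\cT_\eta$ put $a_t=c_\eta^{-1}(t)$. For a family $\vec x=\seq{x_t}{t\in\cT_\eta}$ of elements of $K$ put
\[
\pi^\eta_\xi(\vec x)(n)=\pi_\xi(x_{c_\eta(n)})(n).
\]
Call $y\in\omega^\omega$ \emph{small on $E$} if some slalom $\tau_\zeta(\cdot,0)$ localizes $y$ on $E$. The frame is a \emph{system} if the following hold.
\begin{enumerate}[(S1)]
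\item For every $y$ there are $\xi,\zeta,\vec x$ such that $y(n)\in\tau_\zeta(n,\pi^\xi_\xi(\vec x)(n))$ for almost all $n$.
\item If $\xi\le\eta$ and $c_\eta$ is finite-to-one on $E$, then every $\pi^\eta_\xi(\vec x)$ is small on $E$.
\item If $t,t'$ are incomparable nodes of levels $\ge\xi$ and $x\in K$, then $\pi_\xi(x)$ is small on $a_t$ or on $a_{t'}$.
\item For all $\xi$ and distinct $x,x'\in K$ there is $\eta\ge\xi$ such that for each $t\in\cT_\eta$, one of $\pi_\xi(x)$, $\pi_\xi(x')$ is small on $a_t$.
\end{enumerate}
Let $\mf k=\omega_1$ if a system exists, and $\mf k=\cof(\cN)$ otherwise.
\end{definition}

\begin{theorem}\label{th:null}
\begin{enumerate}[(i)]
\item The invariant $\mf k$ is tame.
\item If $\mf k<\cof(\cN)$, then $\square_{\omega_1}+\KH$ holds. So each of $\TP(\omega_2)$, $\SR(\omega_2)$, $\neg\wKH(\omega_1)$, $\neg\AP(\omega_2)$ and $\DSS(\omega_2)$ implies $\cof(\cN)=\mf k$.
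\item Over every model of $\ZFC$ there is a small forcing which forces
\[
\omega_1=\mf k<\non(\cN)=\cof(\cN)=2^\omega=\omega_2 .
\]
\end{enumerate}
\end{theorem}

Without (i), one could of course get (ii) and (iii) from a definition by cases. Theorem \ref{th:free} shows that tameness is a real constraint: no tame invariant does the same for any entry of (\ref{eq:list}).

\begin{proof}[Proof of (i)]
We allow two kinds of witnesses $A$, distinguished by a bit which $\phi$ requires to be the same for all members of $A$. A witness of the first kind codes a family of slaloms as in Fact \ref{f:slalom}(i).

A witness of the second kind consists of pairs $(u,d)\in(\omega^\omega)^2$ and of codes for compact sets of such pairs. The formula $\phi$ says that no pair in $A$ lies in a compact set coded in $A$. Let $A^*$ be the set of all pairs outside these compact sets. We make three demands:
\begin{itemize}
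\item the first coordinates of the pairs in $A^*$ code frames of countable length, any two of which are comparable under end-extension;
\item the pairs in $A$ give frames of arbitrarily large countable length;
\item the union of these frames satisfies (S1)--(S4).
\end{itemize}
In these demands, let the universally quantified ordinals and nodes be supplied by pairs in $A^*$, and the existentially quantified ordinals by a pair in $A$. Each demand then says that for any real and any finitely many pairs, some member of $A$ either codes a compact set containing one of the pairs, or satisfies a certain projective condition. So their conjunction has the form $\forall y\,\exists a\in A\ \theta(y,a)$.

A witness of the second kind is uncountable and yields a system. Conversely, suppose a system exists. By (S1) and the compactness of $K$, we have $\mf d=\omega_1$. Fix a scale $\seq{d_\xi}{\xi<\omega_1}$ and codes $u_\xi$ for the initial segments of the system. Every compact set contains only countably many of the pairs $(u_\xi,d_\xi)$. A compact set with countably many points removed is Polish, and every Polish space is a union of $\mf d$ compact sets. Hence the complement of the set of these pairs is a union of $\omega_1$ compact sets. This gives a witness of size $\omega_1$.
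\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to show that if the tree of a system has at most $\omega_1$ cofinal branches, then $\cof(\cN)=\omega_1$.

Fix $\xi$, and suppose $\pi_\xi(x)$ is not small on $\omega$. Then on each level $\eta\ge\xi$ there is $t$ such that $\pi_\xi(x)$ is not small on $a_t$. Otherwise one slalom $\tau_\zeta(\cdot,0)$ localizes it on every $a_t$, $t\in\cT_\eta$. The function $c_\eta$ is finite-to-one on the set $E$ where this slalom errs, and (S2) for the constant family $\vec x$ takes care of $E$.

By (S3), these nodes $t$ determine a cofinal branch. By (S4), distinct $x$ determine distinct branches. Thus only $\omega_1$ of the functions $\pi_\xi(x)$, for $\xi<\omega_1$ and $x\in K$, can fail to be small on $\omega$. So there is a $\sub^*$-increasing sequence $\seq{\sigma_\zeta}{\zeta<\omega_1}$ of slaloms of width $2^{o(n)}$, with $\tau_\zeta(\cdot,0)\sub^*\sigma_\zeta$, which localizes all the functions $\pi_\xi(x)$.

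Each $\pi^\xi_\xi(\vec x)$ is now localized by some $\sigma_\zeta$ on every $a_t$, $t\in\cT_\xi$. By (S2) as before, it is localized by some $\sigma_\zeta$ on $\omega$. By (S1), every $y$ is then localized by one of the $\omega_1$ slaloms $n\mapsto\bigcup_{u\in\sigma_\zeta(n)}\tau_\zeta(n,u)$. These have width $2^{o(n)}$, so Fact \ref{f:slalom}(i) applies.
\end{proof}

\begin{proof}[Proof of (iii)]
We may assume $\CH$ and that $\psi_0$ has a model $\mf A$ with universe $\omega_2$. We force in three steps.

\medskip\noindent\emph{Step 1: a coded tree.}
A condition is a coded tree of countable successor height, with level $\xi$ included in $\{\xi\}\times\omega$, together with a bijection from a countably infinite $R\sub\omega_2$ onto the top level. The top level carries the diagram which $R$ has in $\mf A$. An extension end-extends the tree, enlarges $R$ and moves each old index upwards. On every new level, the nodes below the old indices must still carry their diagram from $\mf A$.

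For a strictly descending $\omega$-sequence, put a level indexed by the union of the sets $R$ on top of the union of the trees. Every finite tuple of its nodes has constant type from some level on, so this is a lower bound. A new index can be added by adding one level. Two conditions with the same tree, whose bijections agree on the common indices, are compatible: add one level indexed by the union of their index sets. So the forcing is $\sigma$-closed, and it is $\omega_2$-cc by $\CH$. It adds a coded tree $\cT$ with distinct cofinal branches $b_\alpha$, $\alpha<\omega_2$. Write $b_\alpha(\xi)$ for the node of $b_\alpha$ on level $\xi$.

\medskip\noindent\emph{Step 2: a frame.}
Add Cohen generic functions $(c_\xi,e_\xi):\omega\to\cT_\xi\times\omega$, $\xi<\omega_1$, with finite support. Let $V_\xi$ denote the model containing the first $\xi$ of them, and let $V'=V_{\omega_1}$. By $\CH$ and bookkeeping, fix a $\le^*$-increasing dominating sequence of increasing functions $h_\xi$ with $h_\xi(n)>n$ and $\seq{h_\zeta}{\zeta\le\xi}\in V_\xi$. Fix also an increasing sequence of tables $\tau_\xi$ which is cofinal among the tables of $V'$. Define
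\[
\pi_\xi(x)(n)=\begin{cases}x(e_\xi(n))&\text{if }e_\xi(n)<h_\xi(n),\\0&\text{otherwise.}\end{cases}
\]
This completes the frame. Call $y$ \emph{$\xi$-bounded} if $y(n)<N_{h_\xi(n)}$ for all $n$. Each $\pi_\xi(x)$ is $\xi$-bounded.

For $s\in\omega$ and $t\in\cT_\xi$ put
\begin{align*}
J_\xi(s)&=\set{n<L_{s+1}}{s<h_\xi(n)},\\
D_t&=\set{s}{(c_\xi(n),e_\xi(n))=(t,s)\text{ for all }n\in J_\xi(s)}.
\end{align*}
The minimum of $J_\xi(s)$ tends to infinity with $s$. If $\xi\le\eta$, then $J_\xi(s)\sub J_\eta(s)$ for almost all $s$. By genericity, $D_t$ has infinite intersection with every infinite subset of $\omega$ in $V_\xi$. Let $\cF_\alpha$ be the filter generated by the cofinite sets and the sets $D_t$, $t\in b_\alpha$.

\medskip\noindent\emph{Step 3: a product.}
In $V'$, let $\Q_\alpha$ consist of the nonempty subtrees $p$ of the interval tree with the following property: for all $u\in p$, $k<\omega$ and $D\in\cF_\alpha$ there is $s\ge_Tu$ in $p\cap D$ such that $p\cap\ch(s)$ is $k$-large. Let $\P$ be the countable support product of the $\Q_\alpha$, $\alpha<\omega_2$. It is $\omega_2$-cc by $\CH$, and it adds distinct generic branches $x_\alpha\in K$.

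Call a perfect subtree $q\in V_\delta$ \emph{$(\alpha,\delta)$-regular} if for all $k$ and all $\zeta<\delta$, almost all splitting nodes $s$ of $q$ lie in $D_{b_\alpha(\zeta)}$ and have $k$-large $q\cap\ch(s)$. Such a tree belongs to $\Q_\alpha$. Indeed, its splitting nodes above any $u\in q$ form an infinite set in $V_\delta$. By genericity, this set stays infinite when we intersect it successively with finitely many $D_{b_\alpha(\zeta)}$, $\zeta\ge\delta$. In particular, the whole interval tree is in $\Q_\alpha$.

\begin{Claim}\label{cl:fusion}
Given $p\in\P$ and names $\dot o_i$, $i<\omega$, for elements of $V'$, there is $q\le p$ which forces each $\dot o_i$ to be the value at the generic branches of a locally constant function from $V'$ on $\prod_{\alpha\in\mathrm{dom}(q)}[q(\alpha)]$.
\end{Claim}

\begin{proof}
Take a countable elementary submodel $M$ containing the relevant objects, of the form $M_0[H]$, where $M_0\in V_0$ and $H$ is the Cohen generic. Let $\delta=M\cap\omega_1$. The transitive collapse of $M$ is countable in $V_\delta$, so the following construction can be carried out there. Enumerate $\delta$ and $M\cap\omega_2$ in type $\omega$.

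We build a descending sequence of conditions in $M$. At step $i$, each of the first $i+1$ coordinates has a finite front, that is, a finite antichain met by all branches of its tree. The front of a new coordinate is $\{0\}$. For each such coordinate $\alpha$ and each $u$ in its front, choose $s\ge_Tu$ which has an $i$-large set of children and lies in $D_{b_\alpha(\zeta)}$ for the first $i$ ordinals $\zeta$. Discard the nodes above $u$ incomparable with $s$, and replace $u$ in the front by the children of $s$. Then go through the finitely many choices of one node from each front, and shrink the condition above each choice so as to decide $\dot o_i$.

The intersection at each coordinate $\alpha\in M$ is $(\alpha,\delta)$-regular. These trees form $q$.
\end{proof}

By compactness, each $\dot o_i$ has only finitely many possible values below $q$. So $\P$ preserves $\omega_1$, is $\omega^\omega$-bounding and forces $2^\omega=\omega_2$. The next claim is a form of rapid reading, as in \cite{GS,Ke}.

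\begin{Claim}\label{cl:read}
Let $R\sub\omega_2$ be countable and nonempty, and let $D^\alpha\in\cF_\alpha$ for $\alpha\in R$. Suppose $p$ forces $\dot y=Y(\seq{\dot x_\alpha}{\alpha\in R})$, where $Y$ is continuous on $\prod_{\alpha\in R}[p(\alpha)]$ with $\xi$-bounded values. Then there are $q\le p$, a table $\tau$ and a partial function $n\mapsto\alpha_n\in R$ such that:
\begin{enumerate}[(a)]
\item If $\alpha=\alpha_n$ is defined and $s=e_\xi(n)$, then $s\in D^\alpha\cap D_{b_\alpha(\xi)}$, $n\in J_\xi(s)$, and $q\Vdash\dot y(n)\in\tau(n,\dot x_\alpha(s))$.
\item If $\alpha_n$ is undefined, then $q\Vdash\dot y(n)\in\tau(n,u)$ for all $u$.
\end{enumerate}
\end{Claim}

\begin{proof}
Work in some $V_\delta$, $\delta>\xi$, which contains the given objects. Choosing splitting nodes one at a time, thin out each $p(\alpha)$, $\alpha\in R$, to an $(\alpha,\delta)$-regular tree whose splitting nodes lie in $D^\alpha\cap D_{b_\alpha(\xi)}$ and have $1$-large sets of children. Arrange that no node splits in two of the trees. List all the splitting nodes as $s_0<s_1<\cdots$, and let $C_i$ be the set of children of $s_i$ in the tree where it splits. Each $z\in\prod_iC_i$ selects a branch through each tree, so we may view $Y$ as a continuous function on $\prod_iC_i$.

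Let $U_i=\set{n}{h_\xi(n)\le s_i}$. We find sets $C'_i\sub C_i$, each losing at most one degree of largeness, such that on $\prod_iC'_i$,
\begin{equation}\label{eq:rapid}
Y(z)\rest U_i\text{ depends only on }z\rest i .
\end{equation}
First fix $m$ and replace $U_i$ by $U_i\cap m$. By continuity, (\ref{eq:rapid}) then holds for all large $i$ without shrinking, and we proceed downwards. Once it has been arranged for $i+1$, each value of $z(i)$ determines a function $z\rest i\mapsto Y(z)\rest(U_i\cap m)$. There are at most $L_{s_i}$ arguments. There are at most $N_{s_i}^{s_i}$ values, since $|U_i|\le s_i$ and $Y(z)$ is $\xi$-bounded. So there are at most $g(s_i)$ such functions, and (\ref{eq:big}) gives a set $C'_i$ whose members all determine the same one. Now let $m$ tend to infinity along a subsequence on which each $C'_i$ is eventually constant. By continuity, the limit sets satisfy (\ref{eq:rapid}).

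Keep only the branches selected by members of $\prod_iC'_i$. The resulting trees are still regular, so they give a condition $q\le p$. Below $q$, the generic branches are selected by the following $z$. If $s_i$ belongs to coordinate $\alpha$, then $z(i)=x_\alpha(s_i)$ if this is nonzero, and $z(i)=\min C'_i$ otherwise.

By (\ref{eq:rapid}), $Y(z)(n)$ depends only on the $z(i)$ with $s_i<h_\xi(n)$. Those with $L_{s_i+1}\le n$ have at most $n+1$ joint values. Any other such $i$ satisfies $n\in J_\xi(s_i)$. Then $s_i=e_\xi(n)$, because $s_i$ lies in some $D_t$ with $t\in\cT_\xi$. So there is at most one other $i$. If it exists, let $\alpha_n$ be its coordinate. We obtain the required table, with $|\tau(n,u)|\le n+1$.
\end{proof}

Let $G$ be $\P$-generic and work in $V'[G]$.

\begin{Claim}\label{cl:small}
Suppose $y$ is $\xi$-bounded, and for every $\alpha<\omega_2$ there is $D\in\cF_\alpha$ such that $y$ vanishes on $J_\xi(s)$ for all $s\in D\cap x_\alpha$. Then $y$ is small on $\omega$.
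\end{Claim}

\begin{proof}
We argue by density below a condition forcing the assumptions. By Claim \ref{cl:fusion}, we may assume that $\dot y$ is read continuously from the coordinates in a countable $R$. By a second application, we may assume that for each $\alpha\in R$ there are only finitely many possibilities for the set $D$. Let $D^\alpha$ be their intersection, and apply Claim \ref{cl:read}. If $\alpha_n$ is defined and $e_\xi(n)\in x_{\alpha_n}$, then $y(n)=0$. In all other cases $y(n)\in\tau(n,0)$.
\end{proof}

We can now check that the frame is a system in $V'[G]$. Note that (S1) and smallness are not affected by finite changes of a function.

For (S1), read $\dot y$ continuously from a countable $R$. Choose $\xi$ such that the nodes $b_\alpha(\xi)$, $\alpha\in R$, are distinct, and all values of the reading function are $\xi$-bounded after a fixed finite change. Apply Claim \ref{cl:read}. Put $x_t=x_\alpha$ for $t=b_\alpha(\xi)$, $\alpha\in R$, and choose the other $x_t$ arbitrarily. If $\alpha_n$ is defined, then $c_\xi(n)=b_{\alpha_n}(\xi)$, so $\pi^\xi_\xi(\vec x)(n)=x_{\alpha_n}(e_\xi(n))$. Thus (S1) follows by density.

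For (S2), let $y$ agree with $\pi^\eta_\xi(\vec x)$ on $E$ and vanish elsewhere. After a finite change, $y$ is $\eta$-bounded. For $t=b_\alpha(\eta)$ and $s\in D_t$ we have $J_\eta(s)\sub a_t$, and $E\cap a_t$ is finite. So Claim \ref{cl:small} applies at $\eta$.

Both (S3) and (S4) follow from the next statement, since the $x_\alpha$ are distinct and so are the $b_\alpha$:
\begin{quote}
If $\xi\le\eta$, $t\in\cT_\eta$ and $\pi_\xi(x)$ is not small on $a_t$, then there is $\alpha$ with $x=x_\alpha$ and $t\in b_\alpha$.
\end{quote}
Suppose there is no such $\alpha$, and let $y$ agree with $\pi_\xi(x)$ on $a_t$ and vanish elsewhere. If $x_\alpha\ne x$, then almost all $s\in D_{b_\alpha(\xi)}\cap x_\alpha$ lie outside $x$. For these $s$, the function $\pi_\xi(x)$ vanishes on $J_\xi(s)$, because $e_\xi$ has value $s$ there. If $t\notin b_\alpha$, then for almost all $s\in D_{b_\alpha(\eta)}$ the set $J_\xi(s)\sub J_\eta(s)$ is disjoint from $a_t$. So Claim \ref{cl:small} applies at $\xi$, and $y$ is small. This proves $\mf k=\omega_1$.

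It remains to compute $\non(\cN)$. Give $\prod_sW_s$ the product of the uniform measures. A child of $s$ is a subset of $W_s$ of measure $2^{-s-1}$, so
\[
X_\alpha=\set{w}{w(s)\in x_\alpha(s)\text{ for infinitely many }s\in x_\alpha}
\]
is null. By the chain condition, any $\omega_1$ points lie in $V'[G\rest\alpha]$ for some $\alpha<\omega_2$. Every tree in $\Q_\alpha$ has arbitrarily high nodes $s$ whose children cover $W_s$. So these points all belong to $X_\alpha$ by genericity. Hence $\non(\cN)=\omega_2$, which completes the proof of Theorem \ref{th:null}.
\end{proof}

\section{Compactness and Borel invariants}\label{sec:borel}

A witness for $\mf k$ has a rich internal structure. We now show that compactness also restricts invariants whose witnesses have none.

In this section we use the interval tree in which each child $t$ of $s$ has a label $\ell(t)\sub N_s^{\le N_s}$, and each such label is carried by exactly $2^{N_s}$ children. Call $S\sub\omega$ \emph{thin} if there is $k$ such that $|S\cap\ch(s)|\le N_s^k$ for almost all $s$. Let $\cov(K)$ be the least number of sets $[S]$, with $S$ thin, which cover $K$.

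This invariant has a geometric meaning. Let two branches with last common node $s$ have distance $1/N_s$. For $1/N_{s+1}\le\varepsilon<1/N_s$, the set $[S]$ is covered by $N_s+|S\cap\ch(s)|$ sets of diameter $\le\varepsilon$. On the other hand, branches through distinct children of $s$ are $1/N_s$ apart. So $\cov(K)$ is the number of sets of finite upper box dimension needed to cover $K$.

Fix a sentence $\psi$ of $L_{\omega_1\omega}$, and write $x^n$ for the node of level $n$ on a branch $x$, or below a node $x$. Define a Borel diagram on $K$ by declaring $\chi_i(x_0,\dots,x_{m-1})$ true iff
\[
\langle i,x_0^n,\dots,x_{m-1}^n\rangle\in\ell(x_0^{n+1})\quad\text{for almost all }n .
\]
A nonempty finite subset of $K$ is \emph{bad} if the diagram is not good on it. Let $\cov_\psi(K)$ be the least number of sets $[S]$, with $S$ thin, whose union meets every bad set.

Both invariants are Borel, and $\omega_1\le\cov_\psi(K)\le\cov(K)$. For the first inequality, note that each $[S]$ is nowhere dense, while $\{x\}$ is bad for comeager many $x$ because the diagram declares $x=x$ false.

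\begin{theorem}\label{th:borel}
\begin{enumerate}[(i)]
\item If $\cov_\psi(K)<\cov(K)$, then $\psi$ has a model of size $\cov(K)$.
\item If $\psi$ has a model of uncountable size $\lambda$, then a ccc forcing forces $\cov_\psi(K)=\omega_1$ and $\cov(K)=\lambda$. If $\lambda^\omega=\lambda$, it also forces $2^\omega=\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $Z$ be the part of $K$ left uncovered by a witness for $\cov_\psi(K)$. It has no bad subsets, so the diagram is good on $Z$. Every branch is itself a thin set, so $\cov(K)\le\cov_\psi(K)+|Z|$. Thus $|Z|\ge\cov(K)$, and we finish by passing to a substructure.

For (ii), let $\mf A\models\psi$ have universe $\lambda$. We first add a copy $Z$ of $\mf A$ in $K$, in the manner of \cite{Sh}. We then cover $K\setminus Z$ in $\omega_1$ steps, in the manner of Harrington's coding \cite{Ha}. The main point is that $Z$ stays hard to cover.

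A condition of the first forcing is a pair $(n,p)$, where $p$ is a finite partial injection from $\lambda$ to level $n$. It is extended by $(n',p')$ if $n'\ge n$, $p'(\alpha)\ge_Tp(\alpha)$ for all $\alpha\in\mathrm{dom}(p)$, and
\[
\langle i,p'(\alpha_0)^l,\dots,p'(\alpha_{m-1})^l\rangle\in\ell(p'(\alpha_0)^{l+1})\iff\mf A\models\chi_i(\bar\alpha)
\]
whenever $n\le l<n'$, $i,m<n$ and $\bar\alpha$ is from $\mathrm{dom}(p)$.

Call $(n,p_1),\dots,(n,p_r)$ \emph{alike} if the $p_j$ have the same range, their union is a function, and for $i<n$ the truth value of $\chi_i(p_j^{-1}(\bar s))$ does not depend on $j$. We can then move the values of the union upwards one level at a time. The demands of the different $p_j$ on the labels never conflict, because tuples which occupy the same nodes lie above the same $\bar s$. So a value at a node $s$ can be moved to any of $2^{N_s}$ children with a correct label. Once $2^{N_s}\ge r$ throughout a level, we can make the union injective and obtain a common extension.

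The case $r=1$ shows that conditions can be extended to arbitrarily high levels, where there is room for new indices. By the $\Delta$-system lemma, the forcing is ccc. It adds a set $Z=\set{x_\alpha}{\alpha<\lambda}$ of distinct branches whose diagram is that of $\mf A$. We claim that in the extension,
\begin{equation}\label{eq:luzin}
Z\cap[S]\text{ is countable for every thin }S .
\end{equation}
Otherwise, fix a condition which decides an exponent $k$ and a threshold for the thinness of $\dot S$, and which has extensions $p_\alpha\Vdash\dot x_\alpha\sub\dot S$, with $\alpha\in\mathrm{dom}(p_\alpha)$, for uncountably many $\alpha$. We may assume that these are alike and that $p_\alpha(\alpha)$ is constant. Move them upwards in parallel until this value is a node $s$ beyond the threshold with $N_s^k<2^{N_s}$. Take $N_s^k+1$ of them and send their indices $\alpha$ to distinct children of $s$. The resulting common extension forces $|\dot S\cap\ch(s)|>N_s^k$, a contradiction.

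Next we define the covering forcing $\mathbb L$. Its conditions are triples $(e,u,F)$ such that $e\in\omega$, $u\sub N_e$, $|u\cap\ch(s)|\le N_s$ for $s<e$, and $F\sub K\setminus Z$ has at most $N_e$ elements. An extension $(e',u',F')$ satisfies
\[
e'\ge e,\quad u'\cap N_e=u,\quad F'\supseteq F,\quad \textstyle\bigcup F\cap[N_e,N_{e'})\sub u'.
\]
Conditions with $2|F|\le N_e$ are dense, and two of them with the same $(e,u)$ are compatible. So $\mathbb L$ is ccc. It adds a thin set whose finite modifications $S$ give sets $[S]$ covering all old points of $K\setminus Z$.

The following is a linkedness argument of the kind used by Osuga and Kamo \cite{OK}.

\begin{Claim}
$\mathbb L$ preserves (\ref{eq:luzin}).
\end{Claim}

\begin{proof}
Let $\dot S$ name a thin set. Fix $e$, $u$, $k$ and a node $w\ge e$. Let $D$ be the set of conditions $(e,u,F)$ with $w\notin\bigcup F$ which force $|\dot S\cap\ch(s)|\le N_s^k$ for all $s\ge w$. Put
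\[
S_D=\set{t}{t\le_Tw}\cup\set{t>_Tw}{\exists p\in D\ \ p\Vdash t\in\dot S}.
\]
We show that $S_D$ is thin. For $s\ge_Tw$, divide $D$ into at most $(N_s+1)^{N_e}$ classes according to $\bigcup F\cap N_s$. No branch in any of these sets $F$ passes through $s$, so none meets $[N_s,N_{s+1})$. For large $s$ we have $N_e(N_s^k+1)\le N_{s+1}$. Any $N_s^k+1$ conditions $(e,u,F_j)$ from one class then have the common extension
\[
\textstyle\bigl(s+1,\ u\cup(\bigcup F_0\cap[N_e,N_s)),\ \bigcup_jF_j\bigr).
\]
So each class contributes at most $N_s^k$ children of $s$ to $S_D$, and $S_D$ is thin.

Suppose $x\in Z$ and $(e,u,F)\Vdash x\sub\dot S$. We may assume that the condition decides $k$ and the threshold. Since $x\notin F$, the condition belongs to the set $D$ defined from a sufficiently high $w\in x$. Then $x\in[S_D]$. There are only countably many sets $D$, so there are only countably many such $x$.
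\end{proof}

Iterate $\mathbb L$ with finite support for $\omega_1$ steps. Statement (\ref{eq:luzin}) also survives at countable limit stages $\delta$. For suppose a thin set $\dot S^{G_\delta}$ includes uncountably many $x\in Z$. Then for some $\gamma<\delta$, uncountably many of these inclusions are forced by conditions in $G_\gamma$. The set of nodes forced into $\dot S$ by members of $G_\gamma$ is thin, lies in the model at stage $\gamma$, and contradicts (\ref{eq:luzin}) there. No reals are added at stage $\omega_1$.

In the final model, $K\setminus Z$ is covered by $\omega_1$ sets $[S]$ with $S$ thin, and $Z$ has no bad subsets. Hence $\cov_\psi(K)=\omega_1$ and $\cov(K)\le\lambda$. By (\ref{eq:luzin}), $\cov(K)\ge\lambda$. The value of $2^\omega$ follows by counting names.
\end{proof}

Applying the theorem to the sentence from Lemma \ref{lm:square}, we obtain:

\begin{corollary}\label{cor:borel}
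The inequality $\cov_{\psi_0}(K)<\cov(K)$ implies $\square_{\omega_1}+\KH$. So each of $\TP(\omega_2)$, $\SR(\omega_2)$, $\neg\wKH(\omega_1)$, $\neg\AP(\omega_2)$ and $\DSS(\omega_2)$ implies that these two Borel invariants are equal. Over every model of $\ZFC$ there is a small forcing which forces
\[
\omega_1=\cov_{\psi_0}(K)<\cov(K)=2^\omega=\omega_2 .
\]
\end{corollary}

\section{Open questions}\label{sec:open}

\textbf{Question 1.} Does Theorem \ref{th:free} hold for $\mf y=\non(\cM)$? Its proof covers the tame invariants $\mf x$ for which $\mf x<\mf b$ or $\mf d\le\mf x<\non(\cM)$ can be forced.

\medskip

\textbf{Question 2.} Does $\TP(\omega_2)$ give a new tame upper bound for $\mf u$ or $\mf r$? These invariants are not provably below $\cof(\cN)$, so Theorem \ref{th:null} says nothing about them.

\medskip

\textbf{Question 3.} Can the invariant $\mf k$ in Theorem \ref{th:null} be replaced by a Borel invariant?

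\medskip

\textbf{Question 4.} Let $\kappa$ be inaccessible. Does $\TP(\kappa^{++})$ imply a new inequality between two of the generalized invariants studied in \cite{HS}? The proof of Theorem \ref{th:free} depends on determinacy and $\Sigma^2_1$ absoluteness, and we know of no substitute for them at $\kappa$.

\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: on the structure of the real line}, A K Peters, 1995.

\bibitem{BL} J.~E.~Baumgartner and R.~Laver, \emph{Iterated perfect-set forcing}, Ann. Math. Logic \textbf{17} (1979).

\bibitem{CK} S.~Cox and J.~Krueger, \emph{Indestructible guessing models and the continuum}, Fund. Math. \textbf{239} (2017).

\bibitem{GS} M.~Goldstern and S.~Shelah, \emph{Many simple cardinal invariants}, Arch. Math. Logic \textbf{32} (1993).

\bibitem{GSl} M.~J.~Groszek and T.~A.~Slaman, \emph{A basis theorem for perfect sets}, Bull. Symbolic Logic \textbf{4} (1998).

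\bibitem{Ha} L.~Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic \textbf{12} (1977).

\bibitem{Ho} R.~Honzik, \emph{Compactness for small cardinals in mathematics: principles, consequences, and limitations}, arXiv:2510.27618.

\bibitem{HS} R.~Honzik and \v S.~Stejskalov\'a, \emph{Generalized cardinal invariants for an inaccessible $\kappa$ with compactness at $\kappa^{++}$}, arXiv:2308.13478.

\bibitem{JR} H.~Judah and M.~Repick\'y, \emph{Amoeba reals}, J. Symbolic Logic \textbf{60} (1995).

\bibitem{Ke} J.~Kellner, \emph{Even more simple cardinal invariants}, Arch. Math. Logic \textbf{47} (2008).

\bibitem{La} P.~B.~Larson, \emph{The stationary tower}, University Lecture Series 32, American Mathematical Society, 2004.

\bibitem{OK} N.~Osuga and S.~Kamo, \emph{Many different covering numbers of Yorioka ideals}, Arch. Math. Logic \textbf{53} (2014).

\bibitem{Sh} S.~Shelah, \emph{Borel sets with large squares}, Fund. Math. \textbf{159} (1999).

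\bibitem{To} S.~Todorcevic, \emph{Walks on ordinals and their characteristics}, Birkh\"auser, 2007.

\bibitem{VW} M.~Viale and C.~Wei\ss, \emph{On the consistency strength of the proper forcing axiom}, Adv. Math. \textbf{228} (2011).

\bibitem{Z1} J.~Zapletal, \emph{Isolating cardinal invariants}, J. Math. Log. \textbf{3} (2003). Numbering as in arXiv:math/0106202.

\bibitem{Z2} J.~Zapletal, \emph{Forcing idealized}, Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
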